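\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{que}[theorem]{Question}

\newcommand{\res}{\upharpoonright}
\newcommand{\seq}{\subseteq}
\newcommand{\we}{\wedge}
\newcommand{\cat}{{}^\frown}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bb}{\mathbb}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
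\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\mathrm{Coll}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\CSR}{\mathsf{CSR}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\gch}{\mathsf{GCH}}

\begin{document}

\title[Compactness at $\aleph_{\omega+2}$ with GCH below $\aleph_\omega$]{Club Stationary Reflection and the Tree Property at $\aleph_{\omega+2}$ with the GCH below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that club stationary reflection and the tree property can hold at $\aleph_{\om+2}$, with or without approachability, when $\aleph_\om$ is the first cardinal at which the $\gch$ fails. It can even be the only such cardinal. More generally, $2^{\aleph_\om}$ can be any successor cardinal between $\aleph_{\om+2}$ and $\aleph_{\om_1}$. The large cardinal hypothesis is a degree of hypermeasurability. The main tool is an extender-based Prikry forcing in which the constraints on the collapses depend on the generic sequences, in the manner of Mitchell forcing.
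\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compactness principles near a singular cardinal are closely tied to cardinal arithmetic. By Specker's theorem \cite{Sp}, the tree property at $\ka^{++}$ implies $2^\ka>\ka^+$. So if $\aleph_\om$ is strong limit and the tree property holds at $\aleph_{\om+2}$, then the $\gch$ fails at $\aleph_\om$. It is natural to ask whether compactness at $\aleph_{\om+2}$ requires any other failure of the $\gch$, and whether it restricts the value of $2^{\aleph_\om}$.

Cummings and Foreman \cite{CF} obtained the tree property at the double successor of a singular strong limit cardinal. Friedman and Halilovi\'c \cite{FH} obtained it at $\aleph_{\om+2}$ from a weakly compact hypermeasurable cardinal. Friedman, Honzik and Stejskalov\'a \cite{FHS} allowed $2^{\aleph_\om}=\aleph_{\om+n}$ for any finite $n\geq 2$. Gitik has also treated the tree property alone, with $2^{\aleph_\om}=\aleph_{\om+2}$, from weaker assumptions; we do not use that work and claim no priority for that special case. The interaction with approachability and stationary reflection was studied in \cite{GK} and \cite{8fold}.

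The result closest to ours is due to Gilton and Stejskalov\'a \cite{GS}, who built on \cite{GLS}. From a supercompact cardinal with a weakly compact above it, they obtained club stationary reflection and the tree property at $\aleph_{\om+2}$, together with either approachability or its failure. They asked how large $2^{\aleph_\om}$ can be in the presence of the first two principles.

The constructions in \cite{CF,FH,FHS,8fold,GS} violate the $\gch$ at a measurable cardinal and then singularize it. As a result, the $\gch$ fails cofinally often below the singular cardinal. In this paper we remove these failures, enlarge the gap, and weaken the hypothesis of \cite{GS}. Recall that $\ka$ is \emph{$H(\Lam)$-hypermeasurable} if there is an elementary $j:V\to M$ with critical point $\ka$, $j(\ka)>\Lam$ and $H(\Lam)\seq M$.

\begin{theorem}\label{thm:main}
Assume the $\gch$. Let $\lam$ be the least weakly compact cardinal above $\ka$, let $\ga<\om_1$ be zero or a successor, and suppose that $\ka$ is $H(\lam^{+\ga})$-hypermeasurable. Then for each of the statements
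\begin{enumerate}
\item $\CSR(\lam)\we\AP(\lam)\we\TP(\lam)$,
\item $\CSR(\lam)\we\neg\AP(\lam)\we\TP(\lam)$,
\end{enumerate}
there is a forcing extension in which it holds, $\ka=\aleph_\om$, $\lam=\aleph_{\om+2}$, and
$$2^{\aleph_n}=\aleph_{n+1}\text{ for all }n<\om,\qquad 2^{\aleph_\om}=\aleph_{\om+2+\ga}.$$
If $\ga=0$, then $\aleph_\om$ is the only cardinal at which the $\gch$ fails.
\end{theorem}

The theorems of K\"onig and Specker exclude every other value of $2^{\aleph_\om}$ below $\aleph_{\om_1}$. Thus the question of \cite{GS} is answered throughout this range. Whether a strong limit $\aleph_\om$ can have $2^{\aleph_\om}>\aleph_{\om_1}$ at all is a well-known open problem, which we do not address. We also do not know whether our hypothesis is optimal.

We start from the extender-based Prikry forcing of Gitik and Magidor \cite{GM}, in Merimovich's notation \cite{Me}. To keep the $\gch$ below $\ka$, we want Levy collapses at the reflections of $\lam$. If these were guided by a generic for $\Col(\ka^+,<\lam)$, that generic would supply a special $\lam$-Aronszajn tree. We therefore let the constraint at a coordinate $\al$ depend on the earlier values of the generic sequences at coordinates $\leq\al$. This imitates Mitchell's forcing \cite{Mi}.

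Several other ideas are borrowed. Conditions that are functions on a tree of finite extensions appear in \cite{PRS}. The term coordinates follow Abraham \cite{Ab}, and the lottery sums follow Hamkins \cite{Ha}. The two patterns of collapsing come from \cite{8fold}, and the club adding from Magidor \cite{Ma82}. The passage to an inner model for infinite gaps goes back to Magidor \cite{Ma77} and Shelah \cite{Sh83}.

Section \ref{sec:prelims} fixes the extender and the guiding generics. Section \ref{sec:forcing} defines the main forcing and proves its basic properties. Section \ref{sec:quot} shows that its quotients preserve stationary sets and add no branches. In Section \ref{sec:models} we add the clubs and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Combinatorial Principles}
Let $\lam=\mu^+$ with $\mu$ regular.
\begin{itemize}
\item $\TP(\lam)$ says that every tree of height $\lam$ with levels of size $<\lam$ has a cofinal branch.
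\item $\CSR(\lam)$ says that for every stationary $S\seq\lam\cap\cof(<\mu)$ there is a club $C$ such that $S\cap\xi$ is stationary in $\xi$ for all $\xi\in C\cap\cof(\mu)$.
\item $\AP(\lam)$ says that there is a sequence $\la a_\xi:\xi<\lam\ra$ of sets of size $<\mu$ for which club many $\xi$ are \emph{approachable}. This means that $\xi$ has a cofinal subset of order type $\cf(\xi)$ whose proper initial segments are all listed before $\xi$.
\end{itemize}

\subsection{Standard Facts}
A poset is \emph{$\ka^+$-closed} if descending sequences of length $\leq\ka$ have lower bounds. It is \emph{$\de$-distributive} if it adds no sequences of ordinals of length $<\de$.

\begin{fact}[Laver; see \cite{Cu}]\label{fact:term}
Let $\dot{\Q}$ be a $\ps$-name for a $\ka^+$-closed poset. The names for its elements, ordered by forced extension, form a $\ka^+$-closed poset $\bb T$, and $\ps\times\bb T$ projects onto $\ps\ast\dot\Q$.
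\end{fact}

\begin{fact}[\cite{Hau}]\label{fact:hauser}
Let $\lam$ be weakly compact, and let $\bar M$ be a transitive model of enough set theory, of size $\lam$, containing $\lam$ and closed under $<\lam$-sequences. Then there are another such model $N$ and an elementary $k:\bar M\to N$ with critical point $\lam$ such that $\bar M,k\in N$.
\end{fact}

\begin{fact}[\cite{Sh91}]\label{fact:shelah}
If $\mu$ is regular, there is a sequence for which all points of $\mu^+\cap\cof(<\mu)$ in some club are approachable.
\end{fact}

\subsection{The Extender}
Let $V_0$ be the ground model of Theorem \ref{thm:main}, and put $\Lam=\lam^{+\ga}$.

\begin{lemma}
There are an ultrapower $j:V_0\to M$ by a $(\ka,\Lam)$-extender and a function $h:\ka\to\ka$ such that $M$ is closed under $\ka$-sequences, $H(\Lam)\seq M$ and $j(h)(\ka)=\lam$.
\end{lemma}
\begin{proof}
If $\ga>0$, let $h(\rho)$ be the least weakly compact above $\rho$. If $\ga=0$, take a witness $j$ with $j(\ka)$ least. Let $h(\rho)$ be the least inaccessible $\al\in(\rho,\ka)$, if any, such that $\rho$ is not $H(\al)$-hypermeasurable. The extenders of length $<\lam$ derived from $j$ lie in $M$. A witness for $\lam$ in $M$ would give one in $V_0$ which sends $\ka$ below $j(\ka)$. So $j(h)(\ka)=\lam$. In both cases we pass to the derived $(\ka,\Lam)$-extender.
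\end{proof}

Let $Z$ be the set of inaccessible $\rho<\ka$ which are closed under $h$ and for which $h(\rho)$ is an inaccessible above $\rho$. A \emph{support} is a set $d\seq\Lam$ of size $\ka$ with $\ka+1\seq d$. An \emph{object} is an order-preserving partial function $\nu$ from $\Lam$ to $\ka$ such that $\rho_\nu:=\nu(\ka)\in Z$ and
$$|\nu|\leq\rho_\nu,\qquad \nu[\ka^+]\seq\rho_\nu^+,\qquad \nu[\lam]\seq h(\rho_\nu),\qquad \nu[\Lam]\seq h(\rho_\nu)^{+\ga}.$$
Let $\Ob(d)$ be the set of objects with domain contained in $d$. Put
$$\mc(d)=(j\res d)^{-1},\qquad E(d)=\{B\seq\Ob(d):\mc(d)\in j(B)\}.$$
The $E(d)$ are $\ka$-complete ultrafilters which cohere under restriction. They are closed under diagonal intersections with respect to $\nu\mapsto\rho_\nu$. If $e:\ka\to d$ is a bijection, then $\dom(\nu)=e[\rho_\nu]$ for almost all $\nu$, and fewer than $\ka$ such objects share any given $\rho_\nu$.

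A \emph{node} (over $d$) is a finite sequence of objects (from $\Ob(d)$). We restrict nodes entry by entry. For $\ka+1\seq Y\seq\Lam$, let
$$\Hull(Y)=\{j(y)(\mc(d)):d\seq Y\text{ is a support},\ y\in V_0\}\prec M.$$
Then $\Hull(\Lam)=M$, and $\Hull(\ka+1)$ is a copy of the normal ultrapower.

\subsection{Guiding Generics}
Fix an increasing sequence of finite sets $z_n\supseteq\{0,\ga\}$ whose union consists of $0$ and the successor ordinals $\leq\ga$. Let $\bb M_n(\tau)$ be the product of the posets $\Col(\tau^{+\xi+1},\tau^{+\zeta})$, taken over consecutive members $\xi<\zeta$ of $z_n$. For $\rho\in Z$ let
$$\K_n(\rho)=\bb M_n(h(\rho))\times\Col(h(\rho)^{+\ga+1},<\ka),\qquad \K_n^*=j(\K_n)(\ka).$$
The first factor of $\K^*_n$ is the true $\bb M_n(\lam)$. It is trivial when $\ga=0$.

\begin{lemma}\label{lemma:gg}
There is an extension $V=V_0[\la K_n:n<\om\ra]$ by the full product $\prod_n\bb M_n(\lam)$ which contains $M$-generic filters $G^g_n\in V_0[K_n]$ on $\K^*_n$ with the following property. Every dense open subset of $\K^*_n$ in $\Hull(\lam)$ meets $G^g_n\cap\Hull(\ka+1)$.
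\end{lemma}
\begin{proof}
The model $\Hull(\ka+1)$ is closed under $\ka$-sequences and contains only $\ka^+$ subsets of $\K^*_n$. So in $V_0$ there is a filter $\mathcal F_n\seq\K_n^*\cap\Hull(\ka+1)$ meeting all of its dense sets.

Each dense open set in $\Hull(\lam)$ belongs to a family of $\lam$ such sets which lies in $\Hull(\ka+1)$. As $\K^*_n$ is $\lam^+$-closed in $M$, the filter $\mathcal F_n$ meets it. The same argument, with $\Lam$ in place of $\lam$, shows that the second coordinates of $\mathcal F_n$ generate an $M$-generic filter on the second factor.

The first coordinates form a directed set of size at most $\ka^+$, so they have a lower bound $m_n$. Force below $\la m_n:n<\om\ra$, and let $G^g_n$ be the product of $K_n$ with the filter just found. It is $M$-generic by Easton's lemma.
\end{proof}

We work in $V$ until Subsection \ref{ss:gap}. This model has no new $\lam$-sequences of ordinals. Hence $\lam$ is weakly compact, $2^\lam=\lam^+$, and the sets to which we apply $j$ all lie in $V_0$. By genericity and the closure of $M$, each $G^g_n$ is closed under unions of size $\ka$.

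\begin{definition}
A set $Y$ with $\ka+1\seq Y\seq\Lam$ is \emph{good} if
\begin{enumerate}
\item $\de_Y:=Y\cap\lam$ is an ordinal and equals $\Hull(Y)\cap\lam$;
\item for each $n$, every dense open subset of $\K^*_n$ in $\Hull(Y)$ meets $G^g_n\cap\Hull(Y)$.
\end{enumerate}
Let $A$ be the set of good inaccessible cardinals below $\lam$.
\end{definition}

By \L o\'s's theorem, both clauses are statements about supports $d\seq Y$ and functions from $\Ob(d)$ to $V_{\ka+1}$. The sets $\Lam$ and $\lam$ are good, and clause (2) holds automatically when $Y\seq\lam$. Thus $A$ contains every inaccessible in some club, and every inaccessible limit of $A$ below $\lam$. Closing off in $\ka^+$ steps gives the following:
\begin{equation}\label{eq:small}
\parbox{0.85\textwidth}{if $Y$ is good and $\de_Y$ is inaccessible, then every subset of $Y$ of size $<\de_Y$ is contained in a good $Y'\seq Y$ of size $<\de_Y$.}
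\end{equation}

\section{The Main Forcing}\label{sec:forcing}

\subsection{The Definition}
We regard a condition in $\Col(\rho^+,<\tau)$ as a set of at most $\rho$ triples $(\al,\xi,\be)$ with $\rho<\al<\tau$, $\xi<\rho^+$ and $\be<\al$, in which $\be$ is a function of $(\al,\xi)$. \emph{Column $\al$} consists of the triples whose first entry is $\al$.

\begin{definition}
A \emph{stem} of length $n$ is a sequence
$$s=\la g_{-1},(\rho_0,y_0,g_0),\dots,(\rho_{n-1},y_{n-1},g_{n-1})\ra,$$
where $g_{-1}\in\Col(\om,<\ka)$, $\rho_i\in Z$, $y_i\in\Col(\rho_i^+,<h(\rho_i))$ and $g_i\in\K_i(\rho_i)$, and everything preceding $\rho_i$ lies in $V_{\rho_i}$. We write $\ell(s)=n$. Stems with the same $\rho_i$ are ordered coordinatewise.
\end{definition}

\begin{definition}
An \emph{upper part} over $d$ is a function $F$ with $\dom(F)\in E(d)$ and $F(\nu)=\la F_n(\nu):n<\om\ra\in\prod_n\K_n(\rho_\nu)$ such that
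\begin{enumerate}
\item $j(F_n)(\mc(d))\in G^g_n$ for all $n$;
\item fewer than $\ka$ members of $\dom(F)$ share any given $\rho_\nu$, and $F(\nu)\in V_{\rho_{\nu'}}$ whenever $\nu,\nu'\in\dom(F)$ and $\rho_\nu<\rho_{\nu'}$.
\end{enumerate}
An upper part $F'$ over $d'\supseteq d$ \emph{refines $F$ above $s$} if, for all $\nu\in\dom(F')$ with $s\in V_{\rho_\nu}$, we have $\nu\res d\in\dom(F)$ and $F'_n(\nu)\leq F_n(\nu\res d)$ for all $n\geq\ell(s)$.
\end{definition}

Clause (2) can always be arranged by shrinking the domain.

We define the posets $\ps_\de$, for $\de\in A$, by recursion. Once $\ps_\de$ is known, we define two $\ps_\de$-names for $\ka^+$-closed posets.
\begin{itemize}
\item $\dot\Q_\de$ names the lottery sum of all $\ka^+$-closed posets in $H(\de^+)$.
\item $\dot\Q_{\de+1}$ names $\Col(\ka^+,\de)$. The one exception is that, when we aim at case (2) of Theorem \ref{thm:main}, it is trivial for $\de\in\lim(A)$.
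\end{itemize}
We call $\eta\in\{\de,\de+1\}$ an \emph{index} and write $\de(\eta)=\de$. Put $J_\al=\al+1$ for $\al<\lam$, and $J_\al=\{\ka,\al\}$ for $\al\geq\lam$.

\begin{definition}
A \emph{plan} is a triple $a=(d,c,t)$ such that
\begin{enumerate}
\item $d$ is a support;
\item $c$ assigns to each node $u$ over $d$ a \emph{label} $c(u)\seq d^3$, consisting of triples $(\al,\xi,\be)$ with $\al>\ka$ and $\xi<\ka^+$, in which $\be$ is a function of $(\al,\xi)$; here $\be<\al$ if $\al<\lam$, and $\be<\ka$ otherwise;
\item column $\al$ of $c(u)$ depends only on $u\res J_\al$;
\item $t$ is a function on a set of at most $\ka$ indices, and the \emph{term} $t(\eta)$ is a $\ps_{\de(\eta)}$-name, of minimal rank, for an element of $\dot\Q_\eta$.
\end{enumerate}
For an arbitrary node $u$, we read $c(u)$ as $c(u\res d)$. We set $(d',c',t')\leq(d,c,t)$ if $d\seq d'$, $c(u)\seq c'(u)$ for all $u$, $\dom(t)\seq\dom(t')$, and $\Vdash t'(\eta)\leq t(\eta)$ for all $\eta\in\dom(t)$. The \emph{shift} $a_u$ is $(d,c_u,t)$, where $c_u(v)=c(u\cat v)$.
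\end{definition}

We enlarge supports without comment. If two plans agree on their common columns and terms, $a\we a'$ denotes their union. An object $\nu$ turns a label $y$ into a condition in $\Col(\rho_\nu^+,<h(\rho_\nu))$, namely
$$\nu[y]=\{(\nu(\al),\nu(\xi),\nu(\be)):(\al,\xi,\be)\in y\cap\dom(\nu)^3,\ \al<\lam\}.$$

\begin{definition}\label{def:P}
A condition in $\ps$ is a triple $p=(s,a,F)$, where $s$ is a stem, $a=(d,c,t)$ is a plan and $F$ is an upper part over $d$. We write $s^p,a^p$ and so on for its components.

For good $Y$, the condition $p\res Y$ has stem $s$ and support $d\cap Y$. It keeps the columns in $Y$ and the terms with index below $\de_Y$. Its upper part has domain $\{\nu\res Y:\nu\in\dom(F)\}$, and its value at $\bar\nu$ is the coordinatewise intersection of the $F(\nu)$ with $\nu\res Y=\bar\nu$. Let $\ps_Y=\{p:p\res Y=p\}$.

We set $q\leq^*p$ if
\begin{enumerate}
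\item $s^q\leq s^p$, and $F^q$ refines $F^p$ above $s^q$;
\item $d^p\seq d^q$, and $c^p(u)\seq c^q(u)$ for all $u$;
\item $\dom(t^p)\seq\dom(t^q)$, and $q\res\de(\eta)\Vdash t^q(\eta)\leq t^p(\eta)$ for all $\eta\in\dom(t^p)$.
\end{enumerate}
If $\nu\in\dom(F)$ and $s\in V_{\rho_\nu}$, let
$$p\cat\nu=\big(s\cat(\rho_\nu,\ \nu[c(\emptyset)],\ F_{\ell(s)}(\nu)),\ a_{\la\nu\ra},\ F\big).$$
Iterating this defines $p\cat u$ for \emph{admissible} nodes $u$. Finally, $q\leq p$ if $q\leq^*p\cat u$ for some admissible $u$, which may be empty.
\end{definition}

The following are immediate from the definitions, by simultaneous induction on $\de_Y$.
\begin{itemize}
\item If $q\leq^*p$, then $q\res Y\leq^*p\res Y$ and $q\cat\nu\leq^*p\cat(\nu\res d^p)$.
\item $(p\cat\nu)\res Y\leq^*(p\res Y)\cat(\nu\res Y)$, and $p\leq^*p\res Y$.
\end{itemize}
Hence $\leq$ is a preorder and restriction preserves it. Note also that $\ps_\de\seq V_\de$ for $\de\in A\cup\{\lam\}$.

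Suppose $q\leq^*p$. Replace each $t^q(\eta)$ by the name which equals $t^q(\eta)$ if this extends $t^p(\eta)$, and equals $t^p(\eta)$ otherwise. The result is $\leq^*$-equivalent to $q$, and its plan extends $a^p$. \emph{We make this replacement tacitly.} So $q\leq^*p\cat u$ gives $a^q\leq (a^p)_u$.

\subsection{Upper Parts and Plans}

\begin{lemma}\label{lemma:upper}
Suppose that to each stem $x$ we assign fewer than $\ka$ upper parts. Then there is an upper part which, for every $x$, refines above $x$ all those assigned to $x$. In particular, two conditions with the same stem and compatible plans have a common direct extension with that stem.
\end{lemma}
\begin{proof}
Let $d$ be the union of the supports. Let $F_n(\nu)$ be the union of the values at (the restrictions of) $\nu$ of the upper parts assigned to stems in $V_{\rho_\nu}$. At $\mc(d)$ this gives a union of $\ka$ members of $G^g_n$, which lies in $G^g_n$. So $F$ is defined almost everywhere and is as required.
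\end{proof}

A plan \emph{settles} an open set $O$ of plans if it belongs to $O$ or has no extension in $O$.

\begin{lemma}\label{lemma:plans}\hfill
\begin{enumerate}
\item The poset of plans is $\ka^+$-closed.
\item \emph{(Absorption)} If $b\leq a_u$, then there is $a'\leq a$ with $a'_u=b$.
\item Given $\ka$ many open sets of plans, every plan has an extension $a$ such that every shift $a_u$ settles all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take unions of supports and labels, and lower bounds of terms.

For (2), we may assume that $u$ is over the support of $b$. Give $a'$ the support and terms of $b$. If $w=u'\cat v$ with $u'\res J_\al=u\res J_\al$, let column $\al$ of $c^{a'}(w)$ be that of $c^b(v)$. Otherwise let it be that of $c^a(w)$. This choice depends only on $w\res J_\al$. In the first case $c^a(u'\cat v)$ and $c^a(u\cat v)$ have the same column $\al$, so $a'\leq a$.

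For (3), build a descending sequence of length $\ka$ with continuous supports. At each step use (2) to settle one open set at one node. A node has size $<\ka$, so every node over the final support is over an earlier one. Thus we can treat all of them.
\end{proof}

We refer to the argument for (3) as \emph{bookkeeping}. It applies equally to $\ka$ many tasks which involve several nodes or several plans. Absorption works column by column, so it applies separately to the parts of a plan.

For open $D\seq\ps$ and a stem $x$, let $D_x$ be the open set of plans $a$ such that $(x,a,F)\in D$ for some $F$.

\begin{lemma}\label{lemma:cover}
Every set of at most $\ka$ ordinals in an extension by $\ps$ is covered by a set of size $\ka$ in $V$. In particular, $\ka^+$ is preserved.
\end{lemma}
\begin{proof}
Given $\ka$ many dense open sets $D$, take $a$ so that every $a_u$ settles every $D_x$. For each $D$, and each pair $(u,x)$ with $u$ over $d^a$ and $a_u\in D_x$, choose a witness $(x,a_u,F)\in D$. If $r\in D$ extends a condition with plan $a$, then $a^r\leq a_u$ for some $u$. So $a_u\in D_{s^r}$, and $r$ is compatible with the corresponding witness. Thus each $D$ has a subset of size $\ka$ which is predense below every condition with plan $a$.
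\end{proof}

\subsection{Subforcings}
Let $Y$ be good with $\de=\de_Y\in A$, and let $\dot\Q$ name one of the summands of $\dot\Q_\de$. Let $\ps^{\Q}$ consist of the conditions whose term at $\de$ is forced to lie in $\dot\Q$. This is, up to equivalence, $\ps$ below the condition which opts for $\dot\Q$. We write $\ps_Y\ast\dot\Q$ for the set of $p\in\ps^\Q$ with $d^p\seq Y$ and $\dom(t^p)\seq\de+1$. Restriction to this poset is $p\res Y$ with the term at $\de$ retained. The next lemma shows that $\ps_\de$ is a complete suborder of $\ps_Y$, so this poset is equivalent to the usual two-step iteration.

\begin{lemma}[Lifting]\label{lemma:lift}
Let $\LL=\ps_Y$ for a good $Y$ and let $p\in\ps$; or let $\LL=\ps_Y\ast\dot\Q$ and $p\in\ps^\Q$. By refining the upper part of the restriction of $p$ to $\LL$, we can obtain $\bar p\in\LL$ with the following property.

For every $q\leq\bar p$ in $\LL$ there are a node $u$ and a condition $r\leq^*q,\ p\cat u$ whose plan is the union of $a^q$ and the part of $(a^p)_u$ outside $\LL$. If $q$ is longer than $p$, then the last entry $\nu$ of $u$ can be chosen so that all its values on $[\de_Y,\lam)$ exceed any prescribed ordinal below $h(\rho_\nu)$.
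\end{lemma}
\begin{proof}
Write $p=(s,(d,c,t),F)$ and $\de=\de_Y$. For $\bar\nu\in\Ob(d\cap Y)$, call $g\in\K_n(\rho_{\bar\nu})$ \emph{bad for $\bar\nu$} if there is $\zeta<h(\rho_{\bar\nu})$ for which no $\nu\in\dom(F)$ satisfies
\begin{equation}\label{eq:fibre}
\nu\res Y=\bar\nu,\qquad F_n(\nu)\text{ is compatible with }g,\qquad \nu(\al)>\zeta\text{ for all }\al\in\dom(\nu)\cap[\de,\lam).
\end{equation}
The set of $g\in\K^*_n$ which are bad for $\mc(d\cap Y)$, in the sense of $j(F)$, is open and lies in $\Hull(Y)$. So some $g_n\in G^g_n\cap\Hull(Y)$ is either bad or has no bad extension. If $g_n$ were bad, the least witness $\zeta$ would lie in $\Hull(Y)\cap\lam=\de$. But then $\nu=\mc(d)$ would satisfy \eqref{eq:fibre}. So $g_n$ has no bad extension.

By \L o\'s's theorem there is an upper part $\bar F$, over a support contained in $Y$, which refines that of $p\res Y$ and is such that no extension of any $\bar F_n(\bar\nu)$ is bad for $\bar\nu\res d$. Let $\bar p$ have upper part $\bar F$.

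Suppose $q\leq^*\bar p\cat\bar u$. We choose the entries of $u$ in order. Let $(\rho,y,g)$ be the entry of $s^q$ corresponding to $\bar u(i)$. Choose $u(i)$ as in \eqref{eq:fibre}, for $\bar u(i)\res d$ and $g$, with $\zeta$ above all the columns of $y$ and above the prescribed ordinal. Consider $u(i)[c(u\res i)]$. The triples coming from columns below $\de$ already belong to $y$, and the others lie in columns above $\zeta$. So it is compatible with $y$.

Hence $s^q$ and the stem of $p\cat u$ have a common extension. It is a stem by clause (2) in the definition of upper parts. Combine it with the stated plan and a common refinement of $F^q$ and $F$.
\end{proof}

We call $\bar p$ a \emph{reduction} of $p$ and $r$ a \emph{lift} of $q$ along $p$. The lemma has three consequences.
\begin{itemize}
\item $\LL$ is a complete suborder. We write $G_\LL$, or $G_Y$, for the induced generic.
\item If $p$ forces a statement about $V[G_\LL]$, then so does $\bar p$.
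\item Every condition in the quotient by $G_\LL$ has an extension with a reduction in $G_\LL$.
\end{itemize}

\begin{lemma}\label{lemma:cc}
If $Y$ is good and $\de_Y$ is inaccessible, then $\ps_Y$ is $\de_Y$-c.c. In particular, $\ps$ is $\lam$-c.c.
\end{lemma}
\begin{proof}
Given $\de_Y$ many conditions, thin them out so that the stems are equal, and the supports and the domains of the terms form $\Delta$-systems. There are fewer than $\de_Y$ possibilities for a term at a given index. The same holds for a given column $\al\in Y$, viewed as a function of $u\res J_\al$; for $\al\geq\lam$ there are only $2^\ka$. So two of the plans agree on the roots, and Lemma \ref{lemma:upper} applies.
\end{proof}

\subsection{The Prikry Lemma}

\begin{lemma}\label{lemma:prikry}
Every condition has a direct extension deciding a given statement. The same holds in each poset $\LL$ of Lemma \ref{lemma:lift}.
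\end{lemma}
\begin{proof}
The second assertion follows from the first by taking a reduction. Let $D^0$ and $D^1$ be the sets of conditions forcing the statement and its negation. Let $p=(s,a,F)$, with $a=(d,c,t)$. We may assume that each $a_u$ settles each $D^k_x$. Call $(x,u)$ \emph{$k$-decisive} if $a_u\in D^k_x$, and \emph{decisive} if this holds for some $k$.

Fix a pair $(x,u)$ which is not decisive, and let $n=\ell(x)$. Let $B$ be the open set of $g\in\K^*_n$ for which there is $y\in\Col(\ka^+,<\lam)$, containing the columns of $c(u)$ below $\lam$, such that
$$\big(x\cat(\ka,y,g),\ j(u)\cat\mc(d)\big)$$
is decisive in the sense of $j(a)$.

We claim that $B\cap G^g_n=\emptyset$. Otherwise fix such $g$, $y$ and $k$. Take a support $d'\supseteq d$ which contains the ordinals in $y$ and over which $g$ is represented. Let $b\leq a_u$ be obtained by adding $y$ to the label at the empty node. Since $\mc(d')[j(y)]=y$, there is an upper part $F'$ over $d'$ such that
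$$\big(x\cat(\rho_\nu,\nu[y],F'_n(\nu)),\ u\cat\nu\big)$$
is $k$-decisive for all $\nu\in\dom(F')$. By Lemma \ref{lemma:upper}, refine $F'$ so that it refines a witness to each of these facts above the corresponding stem. Then all one-step extensions of $(x,b,F')$ are in $D^k$. They are predense below it, so $b\in D^k_x$. As $a_u$ settles $D^k_x$, the pair $(x,u)$ is decisive, a contradiction.

So some member of $G^g_n$ has no extension in $B$. This gives an upper part $F^{x,u}$ such that $(x\cat(\rho_\nu,y,g),u\cat\nu)$ is not decisive whenever $\nu\in\dom(F^{x,u})$, $y\supseteq\nu[c(u)]$ and $g\leq F^{x,u}_n(\nu)$.

For each $x$, fewer than $\ka$ nodes $u$ from $\dom(F)$ have all their $\rho_\nu$ occurring in $x$. Let $F^*$ refine $F$, and refine above $x$ the corresponding $F^{x,u}$. Put $p^*=(s,a,F^*)$. Some extension of $p^*$ decides the statement. So there is a decisive pair $(x,u)$ with $x$ below the stem of $p^*\cat u$. Take $u$ as short as possible. If $u$ were nonempty, deleting the last entries of $x$ and $u$ would give a pair which is not decisive, contradicting the choice of $F^*$. So $u$ is empty, and we have the required direct extension.
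\end{proof}

\begin{Cor}\label{cor:cardinals}
Both $\ps$ and $\ps_\lam$ force that $\ka=\aleph_\om$, that $\lam=\aleph_{\om+2}$, and that the $\gch$ holds below $\ka$.
\end{Cor}
\begin{proof}
By density the $\rho_n$ are cofinal in $\ka$. Work below a condition of length $n+1$. The part of the stem preceding $\rho_n$ ranges over a poset of size $\rho_n$, namely
$$\Col(\om,<\rho_0)\times\prod_{i<n}\Big(\Col(\rho_i^+,<h(\rho_i))\times\bb M_i(h(\rho_i))\times\Col(h(\rho_i)^{+\ga+1},<\rho_{i+1})\Big),$$
and the forcing adds a generic for this poset. If we keep this part fixed, $\leq^*$ is $\rho_n^+$-closed. Apply Lemma \ref{lemma:prikry} in turn to each element of the product and each bit of a name for a subset of $\rho_n$. This shows that every subset of $\rho_n$ lies in the extension by the product. That extension satisfies the $\gch$ below $\ka$ and has $\rho_n=\aleph_m$ for a finite $m$.

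By Lemmas \ref{lemma:cover} and \ref{lemma:cc}, $\ka^+$ and $\lam$ are preserved. By density, the terms at an index $\eta$ determine a $V[G_{\de(\eta)}]$-generic filter on $\Q_\eta$. So all cardinals between $\ka^+$ and $\lam$ are collapsed.
\end{proof}

\section{Quotient Analysis}\label{sec:quot}

Throughout this section $Y$ is good, $\de=\de_Y\in A$, $\dot\Q$ names a summand of $\dot\Q_\de$, and $\LL=\ps_Y\ast\dot\Q$.

A \emph{model chain} is a continuous increasing sequence $\la M_\xi:\xi<\de\ra\in V$ of elementary submodels of a large $H(\theta)$. We require that they have size $<\de$ and contain the relevant parameters, that $\ka^+\cup\xi\seq M_\xi$, and that $M_{\xi+1}$ is closed under $\ka$-sequences. Then $M_\xi$ is closed under $\ka$-sequences whenever $\cf(\xi)>\ka$. In $V[G_\LL]$, call $\xi$ \emph{generic} if $M_\xi\cap\de=\xi$ and $G_\LL\cap M_\xi$ meets every dense set in $M_\xi$.

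\begin{lemma}\label{lemma:models}
If $\ps_Y$ forces that $\dot\Q$ is $\de$-distributive, then in $V[G_\LL]$ the cardinal $\de>\ka^+$ is regular and club many $\xi<\de$ are generic.
\end{lemma}
\begin{proof}
Regularity follows from Lemma \ref{lemma:cc}. So $M_\xi[G_\LL]\cap\de=\xi$ for club many $\xi$. Since $|\Q|\leq\de$, the poset $\LL$ is $\de^+$-c.c. Thus a maximal antichain in $M_\xi$ has an enumeration in $M_\xi$ of length at most $\de$. The index of its generic member lies in $M_\xi[G_\LL]\cap\de=\xi$.
\end{proof}

\subsection{Preserving Stationary Sets}

\begin{theorem}\label{thm:stat}
Let $\dot\Q_0$ be a $\ps_\de$-name for a complete suborder of $\dot\Q$ such that $\Q_0$ and the quotient $\Q/\Q_0$ are $\ka^+$-closed. Suppose that $\ps_Y$ forces that $\dot\Q_0$ is $\de$-distributive, and let $\LL_0=\ps_Y\ast\dot\Q_0$. Then every stationary subset of $\de\cap\cof(<\ka)$ in $V[G_{\LL_0}]$ remains stationary in the extension by $\ps^\Q$.
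\end{theorem}
\begin{proof}
Let $\dot S$ be an $\LL_0$-name which $p\in\ps^\Q$ forces to be such a set, and let $\dot C$ be a $\ps^\Q$-name for a club in $\de$. Let $\bb U$ be the poset of plans with no columns in $Y$ and no terms at indices $\leq\de$. For $\zeta,\vp<\de$, say that $(q,e)\in\LL\times\bb U$ \emph{bounds $\zeta$ by $\vp$} if every $r\leq q$ whose plan extends a shift of $e$ forces $\min(\dot C\setminus\zeta)<\vp$.

\emph{Step 1. For each $\zeta$, densely many pairs bound $\zeta$.} Let $D$ be the set of conditions deciding $\min(\dot C\setminus\zeta)$. By bookkeeping, extend a given pair to $(q,e)$ so that $(a^q)_v\we e_w$ settles $D_x$ for all $v$, $w$ and $x$. Each triple with $(a^q)_v\we e_w\in D_x$ determines a single value of $\min(\dot C\setminus\zeta)$, by Lemma \ref{lemma:upper}. Let $\vp<\de$ lie above these $\ka$ values. If $r$ is as in the definition and $r'\leq r$ is in $D$, then the plan of $r'$ extends some $(a^q)_v\we e_w$. That plan is therefore in $D_{s^{r'}}$, and $r'$ decides the corresponding value.

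\emph{Step 2.} Let $\bb T$ be the product of the term forcing for $\Q/\Q_0$ with $\bb U$. It is $\ka^+$-closed in $V$, and $\LL_0\times\bb T$ projects onto $\LL\times\bb U$ by Fact \ref{fact:term}. For $q\in\LL_0$ and $z=(y,e)\in\bb T$, say that $(q,z)$ is \emph{$(\zeta,\vp)$-ready} if there is a pair $(q',e')$ bounding $\zeta$ by $\vp$ such that $e\leq e'$ and $(q,y)\Vdash q'\in\dot G_\LL$. For each $\zeta$, the pairs which are $(\zeta,\vp)$-ready for some $\vp$ form a dense open set.

Choose $q_0$ and $z_0=(y_0,e_0)$ so that $(q_0,y_0)\Vdash\bar p\in\dot G_\LL$ and $e_0$ is the part of $a^p$ outside $\LL$. Fix a model chain containing all of this. We use the word ``generic'' with respect to $\LL_0$.

By Lemma \ref{lemma:models}, $q_0$ forces that some point of $\dot S$ is a limit of generic points of cofinality $\ka^+$. By Lemma \ref{lemma:cover}, there are $q_1\leq q_0$, an ordinal $\varepsilon<\de$ and a set $\Gamma\seq\varepsilon$ in $V$ such that
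\begin{itemize}
\item $|\Gamma|\leq\ka$, and every $\xi\in\Gamma$ has $\cf(\xi)>\ka$ and $M_\xi\cap\de=\xi$;
\item $q_1$ forces that $\varepsilon\in\dot S$ and that the generic members of $\Gamma$ are cofinal in $\varepsilon$.
\end{itemize}
For $\xi\in\Gamma$, let $\zeta_\xi=\sup(\Gamma\cap\xi)<\xi$. Call a pair \emph{$\xi$-ready} if it is $(\zeta_\xi,\vp)$-ready for some $\vp<\xi$.

By recursion on $\xi\in\Gamma$, we choose descending $\LL_0$-plans $b_\xi\leq a^{q_1}$ and descending $z_\xi\leq z_0$ in $\bb T\cap M_\xi$. We require the following for all nodes $u$ and stems $x$:
\begin{quote}
$(\ast)$ if $((x,b',F'),z')$ is $\xi$-ready for some $b'\leq(b_\xi)_u$, some $F'$ and some $z'\leq z_\xi$ in $M_\xi$, then $((x,(b_\xi)_u,F),z_\xi)$ is $\xi$-ready for some $F$.
\end{quote}
This is possible by bookkeeping, because $M_\xi$ is closed under $\ka$-sequences. Let $b^*$ and $z^*=(y^*,e^*)$ be lower bounds, and let $q^*\leq^*q_1$ have plan $b^*$.

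\emph{Step 3. The condition $q^*$ forces that for each generic $\xi\in\Gamma$ there is $q\in\dot G_{\LL_0}$ with $(q,z^*)$ $\xi$-ready.} Let $q_2\leq q^*$ force that $\xi$ is generic. Consider the set of $q$ such that $(q,z')$ is $(\zeta_\xi,\vp)$-ready for some $z'\leq z_\xi$ and some $\vp$. It is dense and lies in $M_\xi$. So some $q_3\leq q_2$ extends a member of this set which belongs to $M_\xi$, and the witnesses $z'$ and $\vp$ can be found in $M_\xi$. Thus $(q_3,z')$ is $\xi$-ready. The plan of $q_3$ extends some $(b_\xi)_u$. Now $(\ast)$ gives a condition $q$ which is compatible with $q_3$ and for which $(q,z_\xi)$ is $\xi$-ready.

\emph{Step 4.} Force below $(q^*,y^*)$ and consider the induced $G_\LL$. Some $q^{**}\leq\bar p$ in $G_\LL$ forces two statements. First, $\varepsilon\in\dot S$. Second, for cofinally many $\zeta<\varepsilon$ there are $q'\in\dot G_\LL$ and $e'\geq e^*$ such that $(q',e')$ bounds $\zeta$ by an ordinal below $\varepsilon$.

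Lift $q^{**}$ along $p$. The part of the resulting plan outside $\LL$ is a shift $(e_0)_u$, and we strengthen it to $e^*_u$. Every extension of the new condition has a plan extending a shift of $e^*$. So it forces that $\dot C$ is cofinal in $\varepsilon$. Hence it is an extension of $p$ which forces $\varepsilon\in\dot C\cap\dot S$.
\end{proof}

\subsection{The Branch Lemma}

\begin{theorem}\label{thm:branch}
Suppose that $\ps_Y$ forces that $\dot\Q$ is $\de$-distributive. Then the following hold in the extension by $\ps^\Q$.
\begin{enumerate}
\item Every cofinal branch through a $\de$-tree from $V[G_\LL]$ belongs to $V[G_\LL]$.
\item If $\Q_{\de+1}$ is trivial, then every subset of $\de$ whose proper initial segments lie in $V[G_\LL]$ belongs to $V[G_\LL]$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We take our trees to have domain $\de$, so that a branch is a subset of $\de$ whose proper initial segments lie in $V[G_\LL]$. Suppose that $p$ forces that $\dot\tau\seq\de$ is a counterexample to (1) or to (2).

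The \emph{middle part} of a plan consists of its columns in $[\de,\lam)$ and its terms at indices above $\de$. The rest is its \emph{outer part}. This consists of the $\LL$-part and the \emph{high} columns, which are those outside $\lam\cup Y$.

Two plans $a_0,a_1$ \emph{split at $x$ on $\zeta$} if, for some $F$, the conditions $(x,a_0,F)$ and $(x,a_1,F)$ decide ``$\zeta\in\dot\tau$'' in opposite ways. A plan \emph{forks at $x$} if it has two extensions with the same outer part which split at $x$. Splitting passes to stronger plans, forking passes to weaker plans, and both pass to stronger stems.

\begin{claim}\label{claim:fork}
The conditions $r$ such that $a^r$ forks at $s^r$ are dense below $p$.
\end{claim}
\begin{proof}
Fix $p'\leq p$, and work in $V[G_\LL]$ with $p'$ in the quotient. For each $\xi<\de$, first extend $p'$ in the quotient to force $\dot\tau\cap\xi=\dot\si$ for some $\LL$-name $\dot\si$. As $\tau$ is new, there are two further extensions $r_0,r_1$, with reductions in $G_\LL$, and an ordinal $\zeta$ such that $r_0\Vdash\zeta\notin\dot\tau$ and $r_1\Vdash\zeta\in\dot\tau$. Let $S_\xi$ be the set of high coordinates in their supports.

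Take a model chain containing a name for this sequence. Let $\xi$ be generic of cofinality $\ka^+$. The data chosen before $\xi$ lie in $M_\xi$. By closure, so do $S_\xi\cap M_\xi$ and the columns of $r_0$ and $r_1$ at these coordinates. Fodor's lemma now gives a set $R\in V$ of size at most $\ka$ and data $(\xi_\iota,\dot\si_\iota,\zeta_\iota,r^\iota_0,r^\iota_1)$, for $\iota<\ka^+$, such that for $\iota<\iota'$:
\begin{itemize}
\item $\zeta_\iota<\xi_{\iota'}$ and $S_{\xi_\iota}\cap S_{\xi_{\iota'}}=R$;
\item for each $i<2$, the plans of $r^\iota_i$ and $r^{\iota'}_i$ have the same columns in $R$.
\end{itemize}
Let $q\in G_\LL$ force all of this, for this $R$, and return to $V$.

We build descending $\LL$-plans $b_\iota\leq a^q$, for $\iota<\ka^+$, with continuous supports. Given $b_\iota$, take a direct extension of $q$ with plan $b_\iota$. Extend it to a condition $q_\iota$ which decides the $\iota$-th data and lies below both reductions. From now on $r_i^\iota$, $\zeta_\iota$ and so on denote the decided values. We have $a^{q_\iota}\leq(b_\iota)_{w_\iota}$ for a node $w_\iota$ over the support of $b_\iota$. By absorption, choose $b_{\iota+1}\leq b_\iota$ with $(b_{\iota+1})_{w_\iota}=a^{q_\iota}$.

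Lift $q_\iota$ along $r_0^\iota$. Then, using the strengthened stem, lift it along $r^\iota_1$. We obtain conditions $\tilde r^\iota_i\leq^*q_\iota,\ r^\iota_i\cat v^\iota_i$ with a common stem $x_\iota$. Choose nodes $u^\iota_i$ with $\tilde r_i^\iota\leq^*p'\cat u_i^\iota$.

Press down on $\ka^+\cap\cof(\ka)$ to find $\iota<\iota'$ with the same $w_\iota$, the same $x_\iota$, the same $u^\iota_i$ and the same $v^\iota_i\res(R\cup\{\ka\})$. Then
$$a^{q_{\iota'}}\leq(b_{\iota+1})_{w_\iota}=a^{q_\iota}.$$
So $q_\iota$ and $q_{\iota'}$ have a common direct extension $q^*$ with stem below $x_\iota$. In particular, the two itemized properties hold for the decided data. By Lemma \ref{lemma:prikry}, we may assume that $q^*$ decides ``$\zeta_\iota\in\dot\si_{\iota'}$''. Say it decides it negatively; otherwise use $i=0$ in place of $i=1$ below.

The high columns of $\tilde r^\iota_1$ and $\tilde r^{\iota'}_1$ agree on $R$, since a column $\al\in R$ sees only the coordinates in $J_\al=\{\ka,\al\}$. They have no other high coordinates in common. Give both conditions the stem and $\LL$-part of $q^*$, the union of their high columns, and a common refinement of the three upper parts. We obtain two direct extensions of $p'\cat u^\iota_1$ with the same stem and outer part. The first forces $\zeta_\iota\in\dot\tau$. The second forces $\zeta_\iota\notin\dot\tau$, because $\zeta_\iota<\xi_{\iota'}$. So the plan of $p'\cat u^\iota_1$ forks at $s^{q^*}$.
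\end{proof}

\begin{claim}\label{claim:template}
There are an outer part $b$, middle parts $e_\si$ for $\si\in\ka^{<\om}$, and a set $X\seq\de$ of size at most $\ka$, with the following properties.
\begin{enumerate}
\item $b\we e_\emptyset\leq a^p$, and $e_{\si'}\leq e_\si$ whenever $\si\seq\si'$.
\item Let $\si_0\neq\si_1$ have the same length, let $u_0,u_1$ be nodes, and suppose that $(b\we e_{\si_0})_{u_0}$ forks at $x$. Then $(b\we e_{\si_0})_{u_0}$ and $(b\we e_{\si_1})_{u_1}$ split at some $x'\leq x$ on some $\zeta\in X$.
\end{enumerate}
\end{claim}
\begin{proof}
Start with $b\we e_\emptyset=a^p$ and proceed in $\om$ rounds. In round $n\geq1$, begin with $e_\si=e_{\si\res(n-1)}$ for $\si$ of length $n$. We strengthen $b$ and these $e_\si$ by bookkeeping through all tuples $(\si_0,\si_1,u_0,u_1,x)$ with $\si_0\neq\si_1$ of length $n$.

Suppose that the current $(b\we e_{\si_0})_{u_0}$ forks at $x$, as witnessed by $b'\we e^0$ and $b'\we e^1$ splitting on $\zeta$. Absorb $b'$ into $b$ at $u_0$. By Lemma \ref{lemma:prikry}, some extension of $(b\we e_{\si_1})_{u_1}$ decides ``$\zeta\in\dot\tau$'' with a stem $x'\leq x$. Absorb its two parts into $b$ and $e_{\si_1}$ at $u_1$. One of $e^0,e^1$ gives the opposite decision, and we absorb it into $e_{\si_0}$ at $u_0$. Put $\zeta$ into $X$.

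At the end let $b$ be a lower bound of the outer parts. Suppose that the hypothesis of (2) holds for the final plans, with $\si_0,\si_1$ of length $n$. Restrict $u_0$ and $u_1$ to the support reached in round $n$. The weaker plan forked when this tuple was treated, so a splitting was arranged then, and it persists.
\end{proof}

Let $p_1\leq^*p$ have plan $b\we e_\emptyset$. We next arrange that
\begin{equation}\label{eq:small2}
p_1\Vdash\dot\tau\cap X\in V[\dot G_{Y'}]
\end{equation}
for some good $Y'\seq Y$, where either $\de_{Y'}<\de$, or $\de_{Y'}=\de$ and $\Q_{\de+1}$ is trivial.

In case (2) of the theorem, take $Y'=Y$ and use the distributivity of $\Q$.

In case (1), fix in $V[G_\LL]$ a level of the tree above all members of $X$. Each node on that level gives one candidate for $\tau\cap X$, so there are fewer than $\de$ candidates. By distributivity, Lemma \ref{lemma:cc} and \eqref{eq:small}, some $q\leq\bar p_1$ forces that they all lie in $V[\dot G_{Y'}]$, for a fixed good $Y'\seq Y$ of size $<\de$. A lift of $q$ along $p_1$ has a plan of the form $b'\we(e_\emptyset)_w$ with $b'\leq b_w$. Replace $p_1$ by this lift, $b$ by $b'$, and each $e_\si$ by $(e_\si)_w$. The monotonicity of the $e_\si$ and property (2) of Claim \ref{claim:template} are unaffected.

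Let $\be=\de_{Y'}$, so that $\be\notin Y'$. We now let the generic sequence at coordinate $\be$ choose among the $e_\si$. For a node $u$, let $\si(u)=\la u(i)(\be):i<|u|\ra$, with value $0$ where this is undefined. Choose $\xi<\ka^+$ above all ordinals below $\ka^+$ in the supports used so far, and define
$$c'(u)=c^b(u)\cup c^{e_{\si(u)}}(u)\cup\{(\be,\xi+i,\si(u)(i)):i<|u|\}.$$
These are legitimate labels, since $\be\in J_\al$ for all $\al\in[\be,\lam)$.

Let $\dot\si$ name the set of pairs $(i,k)$ such that some condition in the generic has $(\be,\xi+i,k)$ in all of its labels. This set is a function, and for $\de'\in A$ above $\be$ it is computed from $G_{\de'}$. For each index $\eta>\de$ used by some $e_\si$, let $t'(\eta)$ name a lower bound of the descending sequence of terms $\la t^{e_\si}(\eta):\si\seq\dot\si\ra$. This makes sense because either $\be<\de(\eta)$ or $\Q_\eta$ is trivial. At indices $\leq\de$ use the terms of $b$.

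Let $p'\leq^*p_1$ have labels $c'$ and terms $t'$, with $\be$ in the domain of every object in $\dom(F^{p'})$. The restriction of $p'\cat u$ to any $\de'\in A$ above $\be$ forces $\si(u)\seq\dot\si$. Therefore
\begin{equation}\label{eq:twist}
p'\cat u\text{ is a direct extension of a condition with plan }(b\we e_{\si(u)})_u.
\end{equation}

By \eqref{eq:small2}, there are $r\leq^*p'\cat w$ and a $\ps_{Y'}$-name $\dot x$ such that $r\Vdash\dot\tau\cap X=\dot x$. Let $\bar r$ be a reduction of $r$ to $\ps_{Y'}$. By Claim \ref{claim:fork}, choose $r_0\leq r,\bar r$, longer than $r$, whose plan forks at its stem. Say $r_0\leq^*r\cat v_0$.

Lift $r_0\res Y'$ along $r$ to get $r_1\leq^*r\cat v_1$. We choose the last entry of $v_1$ to have a larger value at $\be$ than the last entry of $v_0$. Put $u_i=w\cat v_i$ and $\si_i=\si(u_i)$. Then $\si_0\neq\si_1$, and they have the same length.

By \eqref{eq:twist}, $(b\we e_{\si_0})_{u_0}$ forks at $s^{r_1}\leq s^{r_0}$. So Claim \ref{claim:template} gives $x'\leq s^{r_1}$ and $\zeta\in X$ at which $(b\we e_{\si_0})_{u_0}$ and $(b\we e_{\si_1})_{u_1}$ split. Give $r_0$ and $r_1$ the stem $x'$, and refine their upper parts. By \eqref{eq:twist} they now decide ``$\zeta\in\dot\tau$'', and hence ``$\zeta\in\dot x$'', in opposite ways. So do their reductions to $\ps_{Y'}$. But these reductions have the same stem and the same plan, so they are compatible. This contradiction proves Theorem \ref{thm:branch}.\qed

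\section{The Models}\label{sec:models}

\subsection{Club Adding}
Let $G$ be generic for $\ps$. In $V[G_\lam]$ we have $\lam=\ka^{++}$, $\lam^{<\lam}=\lam$ and $2^\lam=\lam^+$. There we define posets $\C_\al$, for $\al\leq\lam^+$, and $\C_\be$-names $\dot X_\be$ for subsets of $\lam$. We write $H_\al$ for the generics.

A condition in $\C_\al$ is a function $f$ on a subset of $\al$ of size $<\lam$. Each $f(\be)$ is a closed bounded subset of $\lam$ in $V[G_\lam]$, and $f\res\be\Vdash f(\be)\seq\dot X_\be$. The order is coordinatewise end-extension.

The sets $X_\be$ have to anticipate the rest of $\ps$. In $V[G_\lam][H_\be]$, suppose that $\dot S$ is a $(\ps/G_\lam)$-name which is forced to be a stationary subset of $\lam\cap\cof(<\ka)$. Let
$$X(\dot S)=\{\xi<\lam:\cf(\xi)\neq\ka^+\text{, or }\Vdash_{\ps/G_\lam}\dot S\cap\xi\text{ is stationary in }\xi\}.$$
Fix in $V_0$ a list of length $\lam^+$ in which every member of $H(\lam^+)$ appears cofinally often. If the $\be$-th entry is a $(\ps_\lam\ast\dot\C_\be)$-name whose value has the form $X(\dot S)$, let $X_\be$ be this value. Otherwise let $X_\be=\lam$.

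Every $X_\be$ contains all ordinals of cofinality $\leq\ka$. So the $\C_\al$ and their quotients $\C_\al/H_\be$ are $\ka^+$-closed, over $V[G_\lam]$ and $V[G_\lam][H_\be]$ respectively. Coordinate $\be$ adds a club subset of $X_\be$. We have $|\C_\al|\leq\lam$ for $\al<\lam^+$, and $\C=\C_{\lam^+}$ is $\lam^+$-Knaster by a $\Delta$-system argument. Hence $\ps\ast\dot\C$ is $\lam^+$-c.c., and every subset of $\lam$ in $V[G][H]$ lies in some $V[G][H_\al]$ with $\al<\lam^+$.

Fix $\al<\lam^+$. Let $M^*\prec H(\theta)$ have size $\lam$, be closed under $<\lam$-sequences, and contain $\al$, the parameters of our construction, and any given names. Then $Y=M^*\cap\Lam$ is good and $\ps_Y=\ps\cap M^*$. Apply Fact \ref{fact:hauser} to the transitive collapse of $M^*$, and let $i:M^*\to N$ be the composite embedding. Then $i[Y]$, $i\res\al$ and $\dot\C_\al$ belong to $N$.

The supports contained in $i[Y]$ are exactly the images of those contained in $Y$. The same is true of the functions from $\Ob(d)$ to $V_{\ka+1}$, and of the conditions, over these supports. So in $N$:
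\begin{itemize}
\item $i[Y]$ is good, with $\de_{i[Y]}=\lam$, and $\lam$ is a member and a limit point of $i(A)$;
\item $i$ maps $\ps_Y$ isomorphically onto $i(\ps)_{i[Y]}$, and it is the identity on $\ps_\lam$.
\end{itemize}
Thus Section \ref{sec:quot} applies in $N$, with $\de=\lam$ and $\Q=\C_\al$.

Let $G^*$ be $V$-generic for $i(\ps)^{\C_\al}$. It induces a generic $G_Y\ast H_\al$ for $\ps_Y\ast\dot\C_\al$, and every such generic arises in this way. The embedding lifts to $i:M^*[G_Y]\to N[G^*]$.

\begin{lemma}\label{lemma:master}
The poset $\C_\al$ is $\lam$-distributive over $V[G]$. Moreover, $i[H_\al]$ has a lower bound in $i(\C_\al)$.
\end{lemma}
\begin{proof}
We argue by induction on $\al$. Let $G^*_{i(\lam)}$ be the induced generic for $i(\ps_\lam)$. In $N[G^*_{i(\lam)}]$, define $f^*$ on $i[\al]$ by
$$f^*(i(\be))=\bigcup\{f(\be):f\in H_\al,\ \be\in\dom(f)\}\cup\{\lam\}.$$
We show by induction on $\be\leq\al$ that $f^*\res i(\be)$ is a condition. It is then a lower bound of $i[H_\be]$. Limit steps are immediate.

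For the successor step, let $H^*$ be generic for $i(\C_\be)$ below $f^*\res i(\be)$, and lift $i$ to $M^*[G_\lam][H_\be]$. Since $i(X_\be)\cap\lam=X_\be$, we only need to see that $\lam\in i(X_\be)$. We may assume that $X_\be=X(\dot S)$ with $\dot S\in M^*[G_\lam][H_\be]$. Every generic for $i(\ps)/G^*_{i(\lam)}$ yields a filter of the same kind as $G^*$, with the same $H_\al$. So it suffices to show, for an arbitrary such $G^*$, that $S=\dot S[G_Y]=i(S)\cap\lam$ is stationary in $N[G^*][H^*]$.

The set $S$ is stationary in $V[G_Y][H_\be]$, and so in $N[G_Y][H_\be]$. By induction $\C_\be$ is $\lam$-distributive over $V[G]$, and hence over $V[G_Y]$ and $N[G_Y]$. Theorem \ref{thm:stat}, with $\Q_0=\C_\be$, shows that $S$ is stationary in $N[G^*]$. By elementarity and the induction hypothesis, $H^*$ adds no subsets of $\lam$. This completes the successor step.

Now force below $f^*$ and lift to
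\begin{equation}\label{eq:lift}
i:M^*[G_Y][H_\al]\to N[G^*][H^*].
\end{equation}
Let $g$ be a sequence of ordinals of length $<\lam$ in the left-hand model. Each of its values is decided by a member of $H_\al$. So $f^*$ decides $i(g)$, and $i(g)\in N[G^*]$. By elementarity $g\in M^*[G_Y]$. As the generics were arbitrary, $M^*$ satisfies that $\ps$ forces $\dot\C_\al$ to be $\lam$-distributive, and hence so does $V$.
\end{proof}

It follows that $\C$ is $\lam$-distributive over $V[G]$, and that the conclusions of Corollary \ref{cor:cardinals} hold in $V[G][H]$.

\subsection{The Combinatorial Principles}

\begin{lemma}
$V[G][H]$ satisfies $\CSR(\lam)$ and $\TP(\lam)$.
\end{lemma}
\begin{proof}
Let $S\seq\lam\cap\cof(<\ka)$ be stationary. In $V[G_\lam][H]$, choose a $(\ps/G_\lam)$-name $\dot S$ for $S$ which is forced to be a stationary subset of $\lam\cap\cof(<\ka)$. By the chain condition we may take it to have size $\lam$, so it lies in $V[G_\lam][H_\be]$ for all large $\be$. It is forced to be stationary over each of these models. By distributivity, $X(\dot S)$ is the same in all of them. So $X_\be=X(\dot S)$ for some $\be$, and $S$ reflects at every point of cofinality $\ka^+$ in the club added at $\be$.

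Let $T$ be a $\lam$-tree on $\lam$, and suppose that $T\in V[G][H_\al]$. Put a name for $T$ into $M^*$ and form \eqref{eq:lift}. Then $T\in N[G_Y][H_\al]$, and a node on level $\lam$ of $i(T)$ gives a cofinal branch through $T$. This branch is in $N[G^*]$ by distributivity. It is therefore in $N[G_Y][H_\al]\seq V[G][H]$, by Theorem \ref{thm:branch}(1).
\end{proof}

\begin{lemma}
$V[G][H]$ satisfies $\AP(\lam)$ in case \emph{(1)}, and $\neg\AP(\lam)$ in case \emph{(2)}.
\end{lemma}
\begin{proof}
In case (1) it suffices to prove $\AP(\lam)$ in $V[G_\lam]$. By Fact \ref{fact:shelah}, only points of cofinality $\ka^+$ matter. List all subsets of $\lam$ of size $\leq\ka$. There are club many limit points $\xi$ of $A$ such that, for each $\de\in A\cap\xi$, all subsets of $\de$ of size $\leq\ka$ in $V[G_\de]$ are listed before $\xi$. Let such a $\xi$ have cofinality $\ka^+$.

If $\xi$ is singular in $V$, then its $V$-cofinality is collapsed to $\ka^+$ in $V[G_\de]$ for some $\de\in A\cap\xi$. That model contains a cofinal subset of $\xi$ of type $\ka^+$. If $\xi$ is regular in $V$, then $\xi\in A$, and $\Q_{\xi+1}$ adds a cofinal subset of type $\ka^+$ whose proper initial segments lie in $V[G_\xi]$. By Lemma \ref{lemma:cc}, each of them lies in $V[G_\de]$ for some $\de\in A\cap\xi$. Either way $\xi$ is approachable.

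In case (2), suppose that a sequence $\vec a$ and a club $C$ witness $\AP(\lam)$. They do so in some $V[G][H_\al]$. Put names for them into $M^*$ and form \eqref{eq:lift}. Then $\lam\in i(C)$. So $N[G^*]$ contains a cofinal subset of $\lam$ of type $\ka^+$ whose proper initial segments are listed by $\vec a\in N[G_Y][H_\al]$. Since $\lam$ is a limit point of $i(A)$, the poset at index $\lam+1$ is trivial. By Theorem \ref{thm:branch}(2), the cofinal set lies in $N[G_Y][H_\al]$. But $\lam$ is regular in that model, a contradiction.
\end{proof}

\subsection{The Power of $\aleph_\omega$}\label{ss:gap}
When $\ga>0$, the guiding generics may have collapsed cardinals above $\lam^+$. We recover these cardinals by passing to an inner model.

A \emph{precondition} is defined like a condition, but without the requirement that the upper part meet the guiding generics. The preconditions belong to $V_0$, as do $\ps_\lam$ and the names $\dot\Q_\eta$. Definition \ref{def:P} gives a meaning to $q\leq p$ when $q\in\ps$ and $p$ is a precondition. Let $\mathcal G\seq V_0$ consist of the pairs $(p,\dot f)$ such that $p$ is a precondition weaker than some member of $G$, and $\dot f\in H(\lam^+)$ is a $\ps_\lam$-name for a member of $H$. Our final model is the intermediate extension
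$$V^*=V_0[\mathcal G].$$

A nice $(\ps\ast\dot\C)$-name for a subset of $\lam$ has size $\lam$. So it lies in $V_0$, and it can be evaluated using $\mathcal G$. Hence $V^*$ and $V[G][H]$ have the same subsets of $\lam$. In particular, Corollary \ref{cor:cardinals} and the last two lemmas hold in $V^*$.

\begin{lemma}
All cardinals of $V_0$ in $[\lam,\Lam]$ are cardinals in $V^*$.
\end{lemma}
\begin{proof}
Let $W_n=V_0[\la K_m:m\geq n\ra]$. Let $\ps^n$ consist of the conditions of length at least $n$ whose components $F_m$ are trivial for $m<n$. Then $\ps^n$ is dense in $\ps$, and $\ps^n\in W_n$.

The poset $\ps^n$ has the same antichains, and the same names of size $\lam$, in $W_n$ as in $V$. By induction on $\be$, the extensions of these two models by $\ps^n\ast\dot\C_\be$ have the same subsets of $\lam$, and so the sets $X(\dot S)$ are the same. Thus the definition of $\dot\C$ gives the same result in $W_n$. It follows that $V^*\seq W_n[G\cap\ps^n][H]$, which is a $\lam^+$-c.c.\ extension of $W_n$.

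Let $\mu\in[\lam,\Lam]$ be regular in $V_0$. Then $\mu=\lam^{+\xi}$ with $\xi\in z_n$ for some $n$. The poset $\prod_{m\geq n}\bb M_m(\lam)$ is the product of a poset of size at most $\mu$ and a $\mu^+$-closed poset. So an ordinal of cofinality greater than $\mu$ in $V_0$ still has cofinality greater than $\mu$ in $W_n[G\cap\ps^n][H]$, and hence in $V^*$. Since this holds for every such $\mu$, all regular cardinals of $V_0$ in $(\lam,\Lam]$ remain regular.
\end{proof}

\begin{lemma}
$V^*$ satisfies $2^\ka=\Lam$.
\end{lemma}
\begin{proof}
Every subset of $\ka$ in $V^*$ has a nice $\ps$-name of size $<\lam$. These names lie in $V_0$, where there are at most $\Lam^{<\lam}=\Lam$ of them. So $2^\ka\leq\Lam$.

Let $\ka<\be<\Lam$. Say that a precondition $p$ \emph{records $\be$} if $\be$ is in the domain of every object in $\dom(F^p)$, and there is $\xi<\ka^+$ such that
$$\big(\be,\ \xi+\ell(s^p)+m,\ u(m)(\be)\big)\in c^p(u)$$
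whenever $u(m)(\be)$ is defined. The conditions which record $\be$ are dense, since we may take $\xi$ above $d^p\cap\ka^+$.

In $V^*$, choose for each $\be$ a precondition $p_\be$ which records $\be$ and is weaker than a member of $G$, together with a witness $\xi_\be$. Set $\si_\be(n)=k$ if some precondition weaker than a member of $G$ has $(\be,\xi_\be+n,k)$ in all of its labels. This defines a partial function from $\om$ to $\ka$.

Let $\be<\be'$, and let $q\in G$ extend $p_\be$ and $p_{\be'}$. For each $n\geq\ell(s^q)$, some $q\cat v\in G$ has length greater than $n$. If $\nu$ is the entry of $v$ used at position $n$, then
$$\si_\be(n)=\nu(\be)<\nu(\be')=\si_{\be'}(n).$$
So the $\si_\be$ are pairwise distinct, and $2^\ka\geq\Lam$.
\end{proof}

Thus $2^{\aleph_\om}=\aleph_{\om+2+\ga}$ in $V^*$. If $\ga=0$, then $V=V_0$, $\ps$ is $\lam$-c.c.\ of size $\lam$, and $\ps\ast\dot\C$ is $\lam^+$-c.c.\ of size $\lam^+$. Counting names gives $2^{\ka^+}=\lam$ and the $\gch$ from $\lam$ on. This completes the proof of Theorem \ref{thm:main}.

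\medskip

We end with two questions. The lower bounds of Gitik and Mitchell \cite{GMi} leave open the possibility that short extenders suffice for our results.

\begin{que}
What is the exact consistency strength of $\CSR(\aleph_{\om+2})\we\TP(\aleph_{\om+2})$ with $\aleph_\om$ strong limit?
\end{que}

\begin{que}
Can the conclusion of Theorem \ref{thm:main} hold together with stationary reflection at $\aleph_{\om+1}$?
\end{que}

\end{document}
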